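\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmn}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\Fm}{\mathfrak{m}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\Eu}{\mathrm{Eu}}
\newcommand{\pr}{\mathrm{pr}}
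\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}

\title{Behrend's formula for Calabi--Yau fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective threefold or $3$-orbifold whose canonical bundle is pulled back along a morphism $X\to B$. We prove that the Donaldson--Thomas invariants of $X$ in classes contracted by this morphism are determined by Behrend functions, and similarly for stable pairs on threefolds. The formula is the integral over $B$ of a Chern--Schwartz--MacPherson class twisted by the canonical bundle. If $B$ is a point, it is Behrend's theorem.

We use the formula to prove the conjecture of Oberdieck and Schimpf on stable pairs in fibre classes, for all smooth Weierstrass threefolds. We also express the degree $0$ Donaldson--Thomas series of every projective Gorenstein $3$-orbifold through the series of the quotients $[\BC^3/G]$.
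\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $M$ be a Hilbert scheme of curves, or a moduli space of stable pairs, on a projective Calabi--Yau threefold. By a theorem of Behrend \cite{Be},
\begin{equation}\label{behrend}
\deg\,[M]^{\vir}=\chi(M,\nu),
\end{equation}
where $\nu$ is a constructible function that depends only on the scheme $M$. This identity allows one to compute Donaldson--Thomas (DT) and Pandharipande--Thomas (PT) invariants by cutting moduli spaces into pieces.

Moduli spaces of virtual dimension $0$ also occur on threefolds which are not Calabi--Yau. Examples are Hilbert schemes of points, and moduli spaces of curves in the fibres of an elliptic or K3 fibration. For these spaces \eqref{behrend} is false. We find its replacement for every threefold $X$ with a morphism
\[
\pi\colon X\to B \quad\text{such that}\quad \omega_X\cong\pi^*L,
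\]
where $B$ is a projective variety and $L$ is a line bundle on it. We call such a morphism a \emph{Calabi--Yau fibration}. It need not be flat or surjective, and its fibres may have any dimension. The new formula has the following consequences:
\begin{itemize}
\item a proof of the normalization factor conjecture of Oberdieck and Schimpf \cite{OS} for elliptic threefolds,
\item an extension of the degree $0$ formula of \cite{MNOP, Li, LP} to all projective Gorenstein $3$-orbifolds.
\end{itemize}

\subsection{The case of one point}
The shape of the answer is visible on the Hilbert scheme of one point. Here $M=X$, $\nu=-1$, and the obstruction bundle is $\Omega_X\otimes\omega_X^{-1}$. For $X=\p^3$ the two sides of \eqref{behrend} are $20$ and $-4$. However, if $H$ is a smooth divisor in a linear system $|A|$, then
\[
\int_X c_3(\Omega_X\otimes A)=-\chi(X\setminus H).
\]
So the virtual count on $\p^3$ is Behrend's count on the complement of a quartic surface. If $\omega_X^{-1}$ has no sections, there is no divisor to remove. But the left-hand side is a polynomial in $A$, and its values at very ample $A$ determine its value at $\omega_X^{-1}$.

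We show that the same happens for singular moduli spaces. The cotangent sheaf of $M$ can be twisted by any line bundle $A$ on $B$, and so can each component of the obstruction cone. For $A=L^{-1}$ this gives the virtual class. For very ample $A$ it gives the weighted Euler characteristic of the locus of objects which avoid a general member of $|A|$.

\subsection{Definitions}
We consider complexes $I=[\CO_X\to F]$ with $\dim F\le 1$ of one of two kinds:
\begin{itemize}
\item[(DT)] $X$ is a smooth projective threefold or a projective $3$-orbifold, and $\CO_X\to F$ is surjective,
\item[(PT)] $X$ is a smooth projective threefold, and $\CO_X\to F$ is a stable pair.
\end{itemize}
Let $M_\gamma$ be the moduli space of such complexes with $F$ of class $\gamma$. We call $\gamma$ \emph{vertical} if $\pi$ maps the support of $F$ to a finite set. All sums over $\gamma$ run over vertical classes. We set
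\[
\sZ(X/B)=\sum_\gamma \deg\,[M_\gamma]^{\vir}\,\sv^\gamma .
\]
For $b\in B$, let $M_{\gamma,b}\subset M_\gamma$ be the locus where $F$ is supported set-theoretically on $\pi^{-1}(b)$. The \emph{local series} at $b$ is
\[
\sZ_b=\sum_\gamma\chi(M_{\gamma,b},\nu_{M_\gamma})\,\sv^\gamma .
\]
It depends only on the formal neighbourhood of the fibre, whose canonical bundle is trivial. Its coefficients are constructible functions of $b$.

For a constructible function $\varphi$ on $B$, let $c_*(\varphi)\in H_*(B)$ be its Chern--Schwartz--MacPherson class \cite{Mac}. We define the \emph{twisted Euler characteristic}
\[
\chi_L(\varphi)=\int_B\frac{c_*(\varphi)}{1-c_1(L)} .
\]
If $L$ is trivial, this is the Euler integral $\int_B\varphi\,d\chi$.

\subsection{The formula}
Our main result is proved as Theorem \ref{main}.

\begin{thmn}
For every Calabi--Yau fibration, in both cases \emph{(DT)} and \emph{(PT)},
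\[
\log \sZ(X/B)=\chi_L\big(b\mapsto\log \sZ_b\big).
\]
\end{thmn}

If $B$ is a point, this is \eqref{behrend}. If $B=X$, then $\sZ_b=\sM(-q)$ by \cite{BF}, where $\sM(q)=\prod_{m\ge1}(1-q^m)^{-m}$. We recover the formula
\begin{equation}\label{mnop}
\sZ(X/X)=\sM(-q)^{\int_X c_3(T_X\otimes\omega_X)},
\end{equation}
conjectured in \cite{MNOP} and proved by cobordism arguments in \cite{Li,LP}. If $\omega_X$ is nef and big, the map to the canonical model is a Calabi--Yau fibration by the base point free theorem. All non-vertical curve classes then have negative virtual dimension. So the theorem covers the entire DT and PT series of every smooth minimal threefold of general type.

The proof rests on Behrend's description of symmetric obstruction cones and on Kashiwara's index theorem. The use of Nash blow-ups goes back to \cite{Mac}. The product decomposition in Lemma \ref{local} follows \cite{BF}. Generating series for the classes $c_*(\nu)$ of Hilbert schemes of points were studied in \cite{CMOSY}. We do need $\omega_X$ itself to be a pullback; the case where only a power of it is a pullback is not treated.

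\subsection{Applications}

\subsubsection{Elliptic threefolds}
Let $\pi\colon X\to B$ be a Weierstrass fibration over a smooth projective surface, with $X$ smooth. Let $N$ be the normal bundle of the section, and $\mathsf f$ the class of a fibre. Oberdieck and Schimpf propose that the PT theory of $X$ is governed by quasi-Jacobi forms after division by the series of fibre classes. They conjecture a product formula for that series \cite[Section 1.3]{OS}. We prove it as Theorem \ref{elliptic}.

\begin{thmn}
For every smooth Weierstrass threefold,
\begin{multline*}
\sum_{n,d}\deg\,[P_n(X,d\mathsf f)]^{\vir}(-p)^nq^d\\
=\prod_{m\ge1}(1-q^m)^{-\chi(B)-c_1(N)\cdot(c_1(T_B)+c_1(N))}
\prod_{\ell,m\ge1}(1-p^\ell q^m)^{-\ell\int_Xc_3(T_X\otimes\omega_X)} .
\end{multline*}
\end{thmn}

For Calabi--Yau $X$ this is due to Toda \cite[Theorem 6.9]{To}, and we use one instance of his result. In \cite{OS} the formula is proved for trivial fibrations and for products of an elliptic surface with a curve, and its coefficient of $p^0$ is derived from \cite{CO}. In both product cases the second factor equals $1$. Pardon's work on the GW/PT correspondence \cite{Pa} offers a different approach to such series, through Gromov--Witten theory; we do not use it.

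\subsubsection{Orbifolds}
Let $X$ be a projective $3$-orbifold with stabilisers in $\mathrm{SL}_3$. The map to its coarse space is a Calabi--Yau fibration, and the vertical classes are the $0$-dimensional ones. Corollary \ref{orbifold} makes the following statement explicit.

\begin{thmn}
The degree $0$ DT series of $X$ equals $\prod_S\sZ_{G_S}^{\chi_L(1_S)}$. Here $S$ runs over the connected strata of the coarse space by stabiliser type, $G_S$ is the stabiliser along $S$, and $\sZ_G$ is the Behrend-weighted series of $[\BC^3/G]$.
\end{thmn}

The series $\sZ_G$ was computed for cyclic $G\subset\mathrm{SL}_2$ and for $\BZ_2\times\BZ_2$ in \cite{Yo}, and for all $G\subset \mathrm{SL}_2$ in \cite{GJ,Mo}. We do not compute it for new groups. Outside the Calabi--Yau case, the earlier evaluations known to us concern abelian stabilisers and torus actions, see \cite{Z2,Th}.

\subsection{Notation and conventions}
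We work over $\BC$. A projective orbifold is a smooth connected proper Deligne--Mumford stack with projective coarse space and trivial generic stabiliser. Its Hilbert schemes are projective schemes \cite{OlS}.

On a variety the class of $F$ is $\gamma=([F],\chi(F))$, and on an orbifold it is the numerical K-theory class. By boundedness, a class can be written in only finitely many ways as a sum of nonzero classes with nonempty moduli spaces. Hence products and logarithms of our series are defined. We write $\chi(M,\varphi)=\int_M\varphi\,d\chi$, and $\Eu_V$ for the local Euler obstruction of a subvariety $V$.

\section{Obstruction cone}\label{seccone}

In Sections \ref{seccone} and \ref{secindex} we assume that $B$ is smooth. We fix a vertical class $\gamma\neq0$ and put $M=M_\gamma$.

\subsection{Twisting by line bundles on the base}
For $x=[\CO_X\to F]\in M$, let $|x|\subset B$ be the image of the support of $F$. It is a finite set. For an open $U\subset B$, let
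\[
M_U=\{x\in M \mid |x|\subset U\}.
\]
A \emph{chart} is an affine open $U\subset B$ on which the line bundles under discussion are trivial. The open sets $M_U$ attached to charts cover $M$.

\begin{defn}
Let $\rho\colon S\to M$ be a morphism. A \emph{$B$-sheaf} on $S$ is a coherent sheaf $\CE$ on $S\times B$ which is supported set-theoretically on $\{(y,b)\mid b\in|\rho(y)|\}$. For a line bundle $A$ on $B$, we put
\[
\CE_A=\pr_{S*}(\CE\otimes A).
\]
\end{defn}

The support of $\CE$ is finite over $S$. Hence $\CE\mapsto\CE_A$ is exact and commutes with base change. If $U$ is a chart, then over $\rho^{-1}(M_U)$ the sheaf $\CE$ is the same thing as $\CE_\CO$ together with its $\CO(U)$-action. A trivialisation of $A_{|U}$ identifies $\CE_A$ with $\CE_\CO$ there. Changing the trivialisation by a unit changes the identification by the action of that unit.

\subsection{Obstruction theory}
Let $\mathbb I$ be the universal complex on $M\times X$, and $\CF=R\mathcal{H}om(\mathbb I,\mathbb I)_0$. The virtual class is defined by the perfect obstruction theory
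\[
E=R\pr_{M*}(\CF\otimes\omega_X)[2]\to\mathbb L_M ,
\]
see \cite{MNOP,PT}, and \cite{Z1} for orbifolds. Serre duality gives $E^\vee=R\pr_{M*}\CF[1]$, so the obstruction sheaf is $\Ob=R^2\pr_{M*}\CF$.

The complex $\CF$ is acyclic outside the support of the universal sheaf. So all the sheaves $R^i(\mathrm{id}\times\pi)_*(\CF\otimes\omega_X)$ are $B$-sheaves. Let $\CE$ be the one with $i=2$. The Leray spectral sequence degenerates and gives
\begin{equation}\label{twists}
\Omega_M=\CE_\CO,\qquad \Ob=\CE_{L^{-1}}.
\end{equation}

Let $e$ be a trivialisation of $L$ on a chart $U$. Over $M_U$ it trivialises $\omega_X$ near the support of $\CF$, and so gives an isomorphism $E^\vee[1]\cong E$. The corresponding bilinear form is the composition of the cup product with
\[
R\pr_{M*}(\CF\otimes\CF)\xrightarrow{\,e\,}R\pr_{M*}(\CF\otimes\CF\otimes\omega_X)\xrightarrow{\tr}R\pr_{M*}\omega_X\to\CO[-3].
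\]
It is symmetric, because the trace pairing on $\CF$ is symmetric and multiplication by $e$ commutes with exchanging the factors. Thus $e$ makes $E$ a symmetric obstruction theory on $M_U$. The induced isomorphism
\[
\theta_e\colon\Ob_{|M_U}\to\Omega_{M_U}
\]
is the one obtained from \eqref{twists} and $e$.

\subsection{Components of the cone}
We recall two results from \cite[Sections 2 and 4]{Be}. Write
\begin{equation}\label{nu}
\nu_M=\sum_V(-1)^{\dim V}m_V\,\Eu_V ,
\end{equation}
where $V$ runs over finitely many irreducible closed subvarieties of $M$ and $m_V\neq0$.
\begin{itemize}
\item[(B1)] Every surjection $P\to\Ob$ from a vector bundle determines an obstruction cone $C_P\subset P$, and $[M]^{\vir}=0_P^![C_P]$. The cone is compatible with restriction to open subsets and with pullback along surjections of vector bundles $P'\to P$.
\item[(B2)] Let $M'\subset M$ be an open subset on which the obstruction theory is symmetric, embedded as a closed subscheme of a smooth variety $W$. For the surjection $\Omega_{W|M'}\to\Omega_{M'}\cong\Ob$, the cycle of the cone is $\sum_Vm_V[T^*_{V\cap M'}W]$, where $T^*_{V\cap M'}W$ is the conormal variety.
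\end{itemize}
For $V$ as in \eqref{nu}, let
\[
K_V=\ker\big(\Omega_M\otimes\BC(V)\to\Omega_V\otimes\BC(V)\big).
\]
Fix a surjection $P\to\Ob$ on $M$. For a subspace $K\subset\Ob\otimes\BC(V)$, let $C_P(V,K)\subset P$ be the closure of the preimage of $K$ in $P\otimes\BC(V)$.

\begin{lemma}\label{submodule}
Let $U$ be a chart and $e$ a trivialisation of $L_{|U}$. Over $M_U$ we have
\begin{equation}\label{cone}
[C_P]=\sum_Vm_V\,[C_P(V,\theta_e^{-1}K_V)].
\end{equation}
Moreover, if $V$ meets $M_U$, then $K_V$ is stable under the action of $\CO(U)$.
\end{lemma}

\textit{Proof.}
For the bundle $\Omega_W$, equation \eqref{cone} is (B2). Given two surjections $P\to\Ob$ and $P'\to\Ob$, their sum $P\oplus P'\to\Ob$ factors locally through a surjection onto $P$, and also through a surjection onto $P'$. Both sides of \eqref{cone} are compatible with flat pullback along such surjections, and this pullback is injective on cycles. Hence \eqref{cone} holds for $P$.

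The variety $C_P(V,K)$ has image $V$ in $M$, and it determines $K$. The left-hand side of \eqref{cone} does not depend on $e$. Therefore $\theta_e^{-1}K_V$ does not depend on $e$ either. Since $\theta_{ue}=u\,\theta_e$, the subspace $K_V$ is stable under every unit $u\in\CO(U)$.

Now let $f\in\CO(U)$ be arbitrary. Choose a closed point $x\in V\cap M_U$ and a constant $c$ such that $f+c$ does not vanish on $|x|$. Then $f+c$ is a unit on a smaller chart $U'$, and $V$ still meets $M_{U'}$. So $K_V$ is stable under $f+c$, and hence under $f$.
\qed
\\

For each $V$, choose a projective resolution $\rho\colon\widetilde V\to V$ which dominates the Nash blow-up. Then $\rho^*\Omega_V$ has a locally free quotient $Q$ of rank $\dim V$. The kernel of $\rho^*\Omega_M\to Q$ consists of the sections whose generic value lies in $K_V$. By Lemma \ref{submodule}, it is stable under $\CO(U)$ over each $M_U$. Hence there is a quotient $B$-sheaf
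\[
(\rho\times\mathrm{id})^*\CE\to\CQ^V\quad\text{with}\quad \CQ^V_\CO=Q .
\]
Each twist $\CQ^V_A$ is locally isomorphic to $Q$, so it is a vector bundle. We define
\[
\sP_\gamma(A)=\sum_Vm_V\int_{\widetilde V}c_{\dim V}(\CQ^V_A).
\]

\begin{prop}\label{poly}
The number $\sP_\gamma(A)$ is a polynomial function of $c_1(A)$, and
\[
\sP_\gamma(L^{-1})=\deg\,[M]^{\vir}.
\]
\end{prop}

\textit{Proof.}
By Grothendieck--Riemann--Roch,
\[
\mathrm{ch}(\CQ^V_A)=\pr_{\widetilde V*}\big(\mathrm{ch}(\CQ^V)\,e^{c_1(A)}\,\mathrm{td}(T_B)\big),
\]
which gives the first claim. For the second, consider the surjection
\[
\rho^*P\to\rho^*\Ob\to\CQ^V_{L^{-1}}.
\]
Its kernel is a subbundle whose generic fibre is the preimage of $\theta_e^{-1}K_V$. So this subbundle maps properly and birationally onto $C_P(V,\theta_e^{-1}K_V)$, and
\[
0_P^![C_P(V,\theta_e^{-1}K_V)]=\rho_*\big(c_{\dim V}(\CQ^V_{L^{-1}})\cap[\widetilde V]\big).
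\]
The sets $M_U$ cover $M$, so \eqref{cone} holds on all of $M$. We conclude by (B1).
\qed

\section{Index formula}\label{secindex}

We now evaluate $\sP_\gamma(A)$ for a very ample line bundle $A$.

\subsection{Trace forms}
Let $\CV$ be a sufficiently ample line bundle on $X$. On an orbifold, take instead the dual of a generating vector bundle, twisted by a sufficiently ample line bundle from the coarse space. Since $M$ is of finite type, we can arrange for all $x=[\CO_X\to F]$ that $F\otimes\CV$ has no higher cohomology and that $\pi_*(F\otimes\CV)$ has support exactly $|x|$. These direct images form a $B$-sheaf $\CG$ on $M$, flat over $M$. Put $G=\CG_\CO$. It is a vector bundle, say of rank $n$.

Let $U$ be a chart. A function $f\in\CO(U)$ acts on $G_{|M_U}$ by an endomorphism $\hat f$, and these endomorphisms commute. In a local frame of $G$ we define
\[
\tau\colon\Omega_B(U)\to\Omega_M(M_U),\qquad \tau(g\,df)=\tr(\hat g\,d\hat f).
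\]
This respects the Leibniz rule by cyclicity of the trace. It does not depend on the frame, because $\tr(\hat g[\alpha,\hat f])=0$ for every matrix $\alpha$. Let $\tau_x$ be the value of $\tau$ at a closed point $x\in M_U$.

\begin{lemma}\label{linear}
The map $\tau_x\colon\Omega_B(U)\to\Omega_{M|x}$ is $\CO(U)$-linear.
\end{lemma}

\textit{Proof.}
By base change, $\Omega_{M|x}=H^2(\CF_x\otimes\omega_X)$. By Serre duality, the dual action of $\CO(U)$ on $T_xM=H^1(\CF_x)=\Ext^1(I,I)_0$ is the natural one. The Kodaira--Spencer maps of the families $I$, $F$ and $G$ fit into the diagram
\[
\Ext^1(I,I)_0\xleftarrow{\ \sim\ }\Hom(I,F)\to\Ext^1(F,F)\to\Ext^1_{\CO(U)}(G_x,G_x).
\]
Up to sign, the first two arrows are compositions with the connecting map $F\to I[1]$. They come from $\CO_X$-linear maps of complexes supported over $|x|$, so they are $\CO(U)$-linear. The last arrow is induced by the $\CO(U)$-linear functor $\pi_*(-\otimes\CV)$.

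The group $\Ext^1_{\CO(U)}(G_x,G_x)$ consists of derivations $\CO(U)\to\mathrm{End}(G_x)$ modulo inner ones, and $h\in\CO(U)$ acts on it by left multiplication with $\hat h$. A tangent vector $\xi$ maps to the derivation $f\mapsto\xi(\hat f)$. Inner derivations do not contribute to the trace, so
\[
\tau_x(g\,df)(h\xi)=\tr\big(\hat g\hat h\,\xi(\hat f)\big)=\tau_x(hg\,df)(\xi).
\]
This is the claim.
\qed

\subsection{General divisors}
Fix $V$, $\rho\colon\widetilde V\to V$ and $Q$ as in Section \ref{seccone}. On a chart we regard sections of $A$ as functions.

\begin{lemma}\label{nonchar}
Let $a$ be a general section of $A$, with zero divisor $H$. Let $y\in\widetilde V$ and $x=\rho(y)$, let $U$ be a chart containing $|x|$, and let $b\in|x|\cap H$. If $\omega\in\Omega_B(U)$ satisfies $\omega(b)=da(b)$, then the image of $\tau_x(\omega)$ in $Q_{|y}$ is nonzero.
\end{lemma}

\textit{Proof.}
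In the bundle of complete flags of $\rho^*G$, consider the closed subset $Fl$ of flags of $\CO_B$-submodules. It surjects onto $\widetilde V$, since modules of finite length have composition series. The successive quotients of the flag define morphisms
\[
b_1,\dots,b_n\colon Fl\to B .
\]
Partition $Fl$ into finitely many smooth locally closed subvarieties $S$, such that on each of them any two of the $b_i$ agree either everywhere or nowhere. By Bertini's theorem we may assume that every $b_i^*a$ vanishes transversally on every $S$.

In a frame adapted to the flag, $\hat f$ is triangular with diagonal entries $b_i^*f$. Hence the pullback of $\tau(\omega')$ to $S$ is $\sum_ib_i^*\omega'$, for every $\omega'\in\Omega_B(U)$.

Choose a point $z\in Fl$ over $y$, and let $S$ be its stratum. Choose $h\in\CO(U)$ which equals $1$ at $b$ and vanishes at the other points of $|x|$. The maps $b_i$ with $b_i(z)=b$ coincide on $S$, and there is at least one of them. So the pullback of $\tau(h\omega)$ to $S$ equals, at $z$, a positive multiple of $d(b_i^*a)$. This is nonzero. In particular, $\tau_x(h\omega)$ has nonzero image in $\Omega_{\widetilde V|y}$.

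The map $\rho^*\Omega_M\to\Omega_{\widetilde V}$ factors through $Q$, because it does so generically and its target is torsion free. So $\tau_x(h\omega)$ is nonzero in $Q_{|y}$. By Lemma \ref{linear} it equals $h\cdot\tau_x(\omega)$, and $Q_{|y}$ is a quotient $\CO(U)$-module of $\Omega_{M|x}$. The claim follows.
\qed

\subsection{Euler number}
We use Kashiwara's index theorem \cite[Theorem 9.5.3]{KS} in the following form. Let $Y$ be an irreducible closed subvariety of a smooth variety $W$. Let $\psi\colon W\to\mathbb R$ be real analytic and semialgebraic, and suppose that it is proper and bounded below on $Y$. Then the graph of $\partial\psi$ meets $T^*_YW$ in a compact set, and
\begin{equation}\label{kashiwara}
[T^*_YW]\cdot[\mathrm{graph}\,\partial\psi]=(-1)^{\dim Y}\chi(Y,\Eu_Y).
\end{equation}
Here the graph is oriented by its projection to $W$.

\begin{prop}\label{index}
If $A$ is very ample and $H\in|A|$ is general, then
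\[
\sP_\gamma(A)=\chi(M_{B\setminus H},\nu).
\]
\end{prop}

\textit{Proof.}
Let $V^\circ=V\cap M_{B\setminus H}$ and $\widetilde V^\circ=\rho^{-1}(V^\circ)$. These are nonempty for general $H$. By \eqref{nu}, it suffices to prove that
\begin{equation}\label{onecomp}
\int_{\widetilde V}c_{\dim V}(\CQ^V_A)=(-1)^{\dim V}\chi(V^\circ,\Eu_V).
\end{equation}
We construct a continuous section of $\CQ^V_A$ and count its zeros.
\\

\textit{Step 1.}
A section $a'$ of $A$ defines a map of vector bundles $\CG_\CO\to\CG_A$. Let $\Nm(a')$ be its determinant. It vanishes at $x$ if and only if $a'$ vanishes somewhere on $|x|$. So we can choose sections $a_1,\dots,a_r$ whose norms have no common zero on $M$. Let $a$ be the section defining $H$. On $M_{B\setminus H}$ we put
\[
z_j=\Nm(a_j)/\Nm(a),\qquad \psi=\sum_j|z_j|^2>0 .
\]
The map $(z_j)\colon M_{B\setminus H}\to\BC^r$ is proper, since it is the base change of the morphism $M\to\p^r$ given by all $r+1$ norms. Multiplication by $a$ is a map $Q\to\CQ^V_A$, and it is an isomorphism over $\widetilde V^\circ$. We define a section of $\CQ^V_A$ over $\widetilde V^\circ$ by
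\[
s=-a\cdot\partial\log\psi .
\]

\textit{Step 2.}
We claim that $s$ extends continuously to $\widetilde V$ and has no zeros outside $\widetilde V^\circ$. We work over $M_U$ for a chart $U$. Put $n_j=\det\hat a_j$ and $c_j=\bar n_j/\sum_k|n_k|^2$. The $c_j$ are continuous on $M_U$, and
\[
-\partial\log\psi=d\log\det\hat a-\sum_jc_j\,dn_j=\tau(da/a)-\sum_jc_j\,dn_j .
\]
Lemma \ref{linear}, applied to the chart $U\setminus H$, gives
\[
s=\tau(da)-\sum_jc_j\,a\cdot dn_j .
\]
The right-hand side is a continuous section over all of $\rho^{-1}(M_U)$, so $s$ extends.

Now let $y\notin\widetilde V^\circ$ and $x=\rho(y)\in M_U$. By the Cayley--Hamilton theorem, the adjugate of $\hat a_j(x)$ equals $R_j(\hat a_j(x))$ for some polynomial $R_j$ with complex coefficients. Hence $dn_j(x)=\tau_x(R_j(a_j)\,da_j)$. Using Lemma \ref{linear} again, we see that $s(y)$ is the image of $\tau_x(\omega)$, where
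\[
\omega=da-a\sum_jc_j(x)R_j(a_j)\,da_j .
\]
This form agrees with $da$ at the points of $H$. So $s(y)\ne0$ by Lemma \ref{nonchar}.
\\

\textit{Step 3.}
By Step 2, the zeros of $s$ form a compact subset of $\widetilde V^\circ$. The map $-a/\psi$ is an isomorphism of complex vector bundles over $\widetilde V^\circ$. So the left-hand side of \eqref{onecomp} is the Euler number of $Q_{|\widetilde V^\circ}$ localised by the section $\partial\psi$.

Choose an embedding $M\subset\p^k$. Together with the $z_j$ it embeds $V^\circ$ as a closed subvariety of $W=\p^k\times\BC^r$, and $\psi$ extends to $W$ by the same formula. Consider the exact sequence of vector bundles on $\widetilde V^\circ$,
\[
0\to K\to\rho^*\Omega_W\to Q\to0 .
\]
The total space of $K$ maps properly and birationally onto $T^*_{V^\circ}W$. By the projection formula, the intersection number in \eqref{kashiwara} for $Y=V^\circ$ equals the intersection number of $K$ with the section $\partial\psi$ inside $\rho^*\Omega_W$. That is the localised Euler number of $Q$. So \eqref{kashiwara} gives \eqref{onecomp}.
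\qed

\section{Product formula}

\subsection{Local series}
From now on $B$ is any projective variety.

\begin{lemma}\label{local}
The local series have the following properties.
\begin{itemize}
\item[(i)] An isomorphism between formal neighbourhoods of fibres identifies the corresponding varieties $M_{\gamma,b}$ and the functions $\nu$ on them.
\item[(ii)] The coefficients of $\sZ_b$ are constructible in $b$, and for every open $U\subset B$,
\[
\sum_\gamma\chi\big((M_\gamma)_U,\nu\big)\,\sv^\gamma=\exp\int_U\log\sZ_b\,d\chi .
\]
\end{itemize}
\end{lemma}

\textit{Proof.}
The sheaves parametrised by $M_{\gamma,b}$ live on a fixed thickening of the fibre, and their infinitesimal deformations live on its formal neighbourhood. So the formal neighbourhood determines the variety $M_{\gamma,b}$ and the completed local rings of $M_\gamma$ at its points. By Artin approximation \cite[Corollary 2.6]{Ar}, these rings determine $M_\gamma$ \'etale locally. The function $\nu$ is invariant under \'etale maps \cite{Be}, which proves (i).

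For $\gamma\neq0$, the coefficient of $\sv^\gamma$ in $\sZ_b$ is the pushforward of $\nu$ from the closed set $\{(x,b)\mid |x|=\{b\}\}\subset M_\gamma\times B$. So it is constructible. Taking the union of objects with disjoint supports is an \'etale map, and $\nu$ is multiplicative on products. Sorting objects by the cardinality of $|x|$, we find that the left-hand side of (ii) is
\[
\sum_{k\ge0}\frac1{k!}\int_{\mathrm{Conf}_k(U)}\prod_{i=1}^k(\sZ_{b_i}-1)\,d\chi ,
\]
where $\mathrm{Conf}_k$ is the ordered configuration space. This expression is multiplicative over partitions of $U$ into locally closed subsets. To compute a given coefficient, we may therefore replace $U$ by a subset $S$ on which the relevant coefficients of $\sZ_b$ are constant. Since $\chi(\mathrm{Conf}_k(S))=k!\binom{\chi(S)}{k}$, the expression becomes $\sZ_b^{\chi(S)}$.
\qed

\begin{lemma}\label{hyperplane}
Let $\varphi$ be a constructible function on $B$, let $A$ be globally generated, and let $H\in|A|$ be general. Then
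\[
\chi_{A^{-1}}(\varphi)=\int_{B\setminus H}\varphi\,d\chi .
\]
\end{lemma}

\textit{Proof.}
By resolution of singularities, we may assume that $\varphi=r_*1_Y$ for a morphism $r\colon Y\to B$ from a smooth projective variety. Then $c_*(\varphi)=r_*(c(T_Y)\cap[Y])$, and the divisor $r^{-1}(H)$ is smooth. With $h=r^*c_1(A)$, adjunction gives
\[
\chi(Y\setminus r^{-1}(H))=\int_Yc(T_Y)\Big(1-\frac h{1+h}\Big)=\int_Y\frac{c(T_Y)}{1+h},
\]
as required.
\qed

\subsection{Proof of the formula}

\begin{thm}\label{main}
Let $\pi\colon X\to B$ be a Calabi--Yau fibration with $\omega_X\cong\pi^*L$. In both cases \emph{(DT)} and \emph{(PT)},
\[
\log\sZ(X/B)=\chi_L(\log\sZ_b).
\]
\end{thm}

\textit{Proof.}
Write $L$ as a quotient of two very ample line bundles. They embed $B$ in a product of projective spaces, to which $L$ extends. Since $c_*$ commutes with proper pushforward, we may replace $B$ by this product. So we may assume that $B$ is smooth.

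Fix $\gamma\neq 0$, and let $\sP'_\gamma(A)$ be the coefficient of $\sv^\gamma$ in $\exp\chi_{A^{-1}}(\log\sZ_b)$. It involves finitely many constructible functions, and it is a polynomial in $c_1(A)$. If $A$ is very ample and $H\in|A|$ is general, then
\[
\sP'_\gamma(A)=\chi\big((M_\gamma)_{B\setminus H},\nu\big)=\sP_\gamma(A),
\]
by Lemmas \ref{local} and \ref{hyperplane} and Proposition \ref{index}. Take $A=L^{-1}\otimes\CO_B(k)$. Both sides are polynomials in $k$, and they agree for $k\gg0$. So they agree at $k=0$, where $\sP_\gamma(L^{-1})=\deg\,[M_\gamma]^{\vir}$ by Proposition \ref{poly}.
\qed
\\

Applying Lemmas \ref{local} and \ref{hyperplane} with $A=L^{-1}$, we obtain the following.

\begin{cor}
If $L^{-1}$ is globally generated, $\gamma$ is vertical and $H\in|L^{-1}|$ is general, then
\[
\deg\,[M_\gamma]^{\vir}=\chi\big((M_\gamma)_{B\setminus H},\nu\big).
\]
\end{cor}

\subsection{Orbifolds}
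For a finite group $G\subset\mathrm{SL}_3$, let
\[
\sZ_G=\sum_R\chi\big(\mathrm{Hilb}^R([\BC^3/G]),\nu\big)\,\sv^R ,
\]
where $R$ runs over representations of $G$. The scaling action of $\BC^*$ preserves $\nu$, and its fixed points are supported at the origin. So $\sZ_G$ equals the local series at the origin. For trivial $G$ it is $\sM(-q)$ by \cite{BF}, where $q$ records the class of a point.

Let $X$ be a projective $3$-orbifold with stabilisers in $\mathrm{SL}_3$, and let $\pi\colon X\to B$ be its coarse space. The stabilisers act trivially on $\omega_X$, so $\omega_X=\pi^*\omega_B$. Let $C_1,\dots,C_k$ be the irreducible curves in the singular locus of $B$. Choose a finite subset $\Sigma$ of that locus which contains its isolated points. We take $\Sigma$ so large that along $C_i\setminus\Sigma$ the orbifold is locally $[\BC^2/G_i]\times\BC$. Let $r\colon Y\to B$ be a resolution which is an isomorphism over the smooth locus, such that the preimage $D$ of the singular locus is a normal crossings divisor.

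\begin{cor}\label{orbifold}
The degree $0$ DT series of $X$ is
\[
\sM(-q)^{\int_Yc_3(T_Y(-\log D)\otimes r^*\omega_B)}\ \prod_{i=1}^k\sZ_{G_i}^{\,\chi(C_i\setminus\Sigma)+K_B\cdot C_i}\ \prod_{b\in\Sigma}\sZ_{G_b}.
\]
Here $G_b$ is the stabiliser at $b$, and a representation of a stabiliser is identified with the class of the corresponding skyscraper sheaf.
\end{cor}

\textit{Proof.}
The action of $G_b$ is formally linear, so $\sZ_b=\sZ_{G_b}$ by Lemma \ref{local}. This series is locally constant, hence constant, on $C_i\setminus\Sigma$. We have $\chi_L(1_{C_i\setminus\Sigma})=\chi(C_i\setminus\Sigma)+K_B\cdot C_i$. For the smooth locus we use $c_*(1_{Y\setminus D})=c(T_Y(-\log D))\cap[Y]$, see \cite{Al}. Now apply Theorem \ref{main}.
\qed
\\

For example, $\p(1,1,1,3)$ has one orbifold point, and a general anticanonical divisor is a K3 surface which avoids it. By Lemma \ref{hyperplane}, the first exponent is $4-1-24$. So the series is $\sM(-q)^{-21}\sZ_{\BZ_3}$, with $\BZ_3$ acting on $\BC^3$ by scalars.

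\section{Elliptic threefolds}

Let $B$ be a smooth projective surface and $\lambda$ a line bundle on it. We use the same letter for its first Chern class. A \emph{model} over $(B,\lambda)$ is a smooth Weierstrass threefold
\[
X\colon\ y^2=x^3+fx+g,\qquad f\in H^0(B,\lambda^{\otimes4}),\quad g\in H^0(B,\lambda^{\otimes6}).
\]
We have $N=\lambda^{-1}$, and $\omega_X=\pi^*L$ for $L=\omega_B\otimes\lambda$. All fibres are integral, so the vertical curve classes are the multiples of $\mathsf f$. We work with stable pairs and put $\sv^{(d\mathsf f,n)}=(-p)^nq^d$.

We do not compute the local series of the singular fibres. Instead we show, using deformation invariance, that their total contribution is a universal multiple of $\lambda^2$.

\subsection{Germs}
The \emph{germ} of $X$ at $b$ is the pair $(f,g)$ of elements of $\BC\{s,t\}$, up to changes of the local coordinates $s,t$ and rescalings $(f,g)\mapsto(u^4f,u^6g)$ by units. By Lemma \ref{local}, the series $\sZ_b$ depends only on the germ. Let $\Fm=(s,t)$.

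If the fibre is nodal, we can rescale so that $f=-3$ and $g(b)=2$. Then $X$ is smooth at the node if and only if $dg(b)\ne0$. So all nodal germs are isomorphic to $(-3,2+t)$. If the fibre is cuspidal, then $f(b)=g(b)=0$, and again smoothness means that $dg(b)\ne0$. So the cuspidal germs are the pairs $(f,t)$ with $f\in\Fm$. We call $(s,t)$ the \emph{ordinary cusp}.

\begin{lemma}\label{smoothfibre}
If the fibre over $b$ is smooth, then $\sZ_b=\prod_{m\ge1}(1-q^m)^{-1}$.
\end{lemma}

\textit{Proof.}
Let $n\ne0$, and let $\ell$ be a prime which does not divide $n$. A torsion point of order $\ell$ on the fibre extends to a torsion section over the formal neighbourhood of $b$. Translation by it gives a free action of $\BZ_\ell$ on the formal neighbourhood of the fibre. By Lemma \ref{local}, the induced action on $M_{\gamma,b}$ preserves $\nu$.

Stable pairs have no automorphisms, so a fixed pair is equivariant and descends to the \'etale quotient. This would force $\ell$ to divide $n$. Hence the action on $M_{\gamma,b}$ is free, and $\ell$ divides $\chi(M_{\gamma,b},\nu)$. As this holds for infinitely many $\ell$, the coefficient vanishes.

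For $n=0$, pullback gives an isomorphism $B^{[d]}\cong P_0(X,d\mathsf f)$, see \cite[Section 2.2]{OS}. This space is smooth of even dimension, so $\nu=1$. The Euler characteristic of the punctual Hilbert scheme is the number of partitions of $d$.
\qed

\subsection{Defect}
For a reduced curve $C\subset B$ we have $\chi_L(1_C)=\chi(C)+L\cdot C$. We also have
\[
\chi_L(1_B)=\chi(B)+\lambda\cdot(\lambda+K_B).
\]
Let $\Gamma\subset B$ be the union of the curves over which all fibres are cuspidal. Since $dg\neq0$ along $\Gamma$, each of its components $C$ is smooth and is a connected component of $\{g=0\}$. Hence $C^2=6\lambda\cdot C$, and adjunction gives
\begin{equation}\label{typeII}
\chi_L(1_C)=-C^2+\lambda\cdot C=-5\,\lambda\cdot C .
\end{equation}

We attach two numbers to a germ. Let $e(b)=\chi(\pi^{-1}(b))$. Let $\Delta$ be the divisor of $4f^3+27g^2$. Let $\sigma_0(b)$ be the Euler characteristic of the Milnor fibre of $\Delta$ at $b$, with $\sigma_0(b)=0$ for $b\notin\Delta$. We put
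\[
\sigma=\sigma_0+\tfrac{12}5\,1_\Gamma .
\]

\begin{lemma}\label{numbers}
For every model, $\chi_L(e)=-60\lambda^2$ and $\chi_L(\sigma)=-132\lambda^2$.
\end{lemma}

\textit{Proof.}
Since $e=\pi_*1_X$, we have $\chi_L(e)=\int_Xc_3(T_X\otimes\omega_X)$. This equals $-60\lambda^2$ by \cite[Section 2.2]{OS}.

Let $r\colon B'\to B$ be an embedded resolution of $\Delta$, with $r^*\Delta=\sum m_iD_i$. Let $D_i^\circ$ be the complement in $D_i$ of the other components. A'Campo's formula \cite{AC} states that $\sigma_0(b)=\sum m_i\,\chi(D_i^\circ\cap r^{-1}(b))$. By adjunction and the projection formula,
\[
\int_B\sigma_0\,d\chi=\sum_im_i\,\chi(D_i^\circ)=-r^*\Delta\cdot\Big(K_{B'}+\sum_i D_i\Big)=-\Delta\cdot(K_B+\Delta_{\mathrm{red}}).
\]
The generic value of $\sigma_0$ on a component of $\Delta$ is its multiplicity. This is $1$ on nodal components and $2$ on $\Gamma$. Hence $\Delta_{\mathrm{red}}=12\lambda-\Gamma$, and
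\[
\chi_L(\sigma_0)=\int_B\sigma_0\,d\chi+L\cdot\Delta=\Delta\cdot(\lambda-\Delta_{\mathrm{red}})=-132\lambda^2+12\,\lambda\cdot\Gamma .
\]
The claim now follows from \eqref{typeII}.
\qed
\\

Let $\alpha=\log\prod_m(1-q^m)^{-1}$. The pair $(e,\sigma)$ equals $(1,1)$ for the nodal germ and $(2,-1)$ for the ordinary cusp. These vectors are independent. So there are unique series $\beta,\beta'$ such that the \emph{defect}
\[
\delta=\log\sZ_b-\alpha-\beta e-\beta'\sigma
\]
vanishes on these two germs. It also vanishes on smooth fibres, by Lemma \ref{smoothfibre}. Put $\sD(X)=\chi_L(\delta)$ and $\kappa=-60\beta-132\beta'$. Theorem \ref{main} and Lemma \ref{numbers} give
\begin{equation}\label{shape}
\log\sZ(X/B)=\big(\chi(B)+\lambda\cdot(\lambda+K_B)\big)\,\alpha+\lambda^2\kappa+\sD(X).
\end{equation}
The models over a fixed $(B,\lambda)$ form a Zariski open subset of a vector space. By deformation invariance of PT invariants and \eqref{shape}, \emph{the series $\sD(X)$ depends only on $(B,\lambda)$}.

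Next we write $\sD(X)$ as a finite sum. Consider a cuspidal germ $(t^kw,t)$, where $w\ne0$ is not divisible by $t$. Let $\mu$ be the order of $w(s,0)$. If $k\geq1$, put $\delta_k=\delta(t^k,t)$. We define
\[
\varepsilon=\begin{cases}\delta&\text{if }k=0,\\[2pt] \delta-\delta_k+\dfrac{5\mu}{6k-4}\,\delta_k&\text{if }k\ge1.\end{cases}
\]
If $w$ is a unit, rescaling by a root $u$ of $u^{6k-4}=w$ identifies the germ with $(t^k,t)$. So $\varepsilon=0$ in that case.

\begin{lemma}\label{finitesum}
If $f$ is not identically zero, then $\sD(X)=\sum_b\varepsilon(b)$, where $b$ runs over the points with cuspidal fibre.
\end{lemma}

\textit{Proof.}
The function $\delta$ is supported on $\Gamma$ and on finitely many cuspidal points with $k=0$. Let $C$ be a component of $\Gamma$ along which $f$ vanishes to order $k$. Then
\[
\sum_{b\in C}\mu(b)=(4\lambda-kC)\cdot C=(4-6k)\,\lambda\cdot C .
\]
Together with \eqref{typeII}, this gives
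\[
\chi_L(\delta\cdot1_C)=-5(\lambda\cdot C)\,\delta_k+\sum_{b\in C}(\delta(b)-\delta_k)=\sum_{b\in C}\varepsilon(b),
\]
and the lemma follows.
\qed

\subsection{Finite determinacy}
A given model may have no deformations to a model with only ordinary cusps. We therefore move its germs, one at a time, to models which are easier to deform.

We use Tougeron's implicit function theorem \cite[III.3.2]{Tou}. Let $\Phi(z,v)=0$ be a system of analytic equations, with at least as many unknowns $v$ as equations. Let $J$ be the ideal of maximal minors of $\partial_v\Phi(z,0)$, and let $J'$ be a proper ideal. If the entries of $\Phi(z,0)$ lie in $J'J^2$, then there is a solution $v(z)$ with entries in $J'J$.

\begin{lemma}\label{determinacy}
Let $f=t^k\prod_{i=1}^rh_i^{m_i}$, where $k\geq 0$, $r\ge1$, $m_i\ge1$, and $t,h_1,\dots,h_r$ are pairwise coprime irreducible germs. There is an integer $\ell$ with the following property. If $h_i'\equiv h_i$ modulo $\Fm^{\ell+1}$ for all $i$, and $f'=t^k\prod_i (h_i')^{m_i}$, then the germs $(f,t)$ and $(f',t)$ are isomorphic.
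\end{lemma}

\textit{Proof.}
Put $h_0=h_0'=t$ and $j=f^3/t^2=\prod_{i\ge0}h_i^{n_i}$. The exponents $n_0=3k-2$ and $n_i=3m_i$ are nonzero.
\\

\textit{Step 1.}
We claim that near the origin $j$ has no critical points outside the curve $\prod h_i=0$. Otherwise, $dj$ vanishes along an irreducible curve germ $c=0$ which is not a branch of that curve. Then $j$ is a nonzero constant $-\theta^2$ along it, and $c^2$ divides $f^3+\theta^2t^2$. This function has order exactly $2$, so it equals $c^2$ after multiplying $c$ by a unit. Thus
\[
f^3=(c+\theta t)(c-\theta t).
\]
One of the two factors has order $1$, and so is prime. Its exponent in $f^3$ is at least $3$, so it divides the other factor. Hence it divides both $c$ and $t$, a contradiction.
\\

\textit{Step 2.}
With $z=(s,t)$, consider the system
\[
h_i(z+v)=\exp(u_i)\,h_i'(z)\quad(0\le i\le r),\qquad \sum_in_iu_i=0,
\]
in the unknowns $v=(v_1,v_2)$ and $u_0,\dots,u_r$. For $h'=h$, its linearisation at $(v,u)=0$ is
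\[
(v,u)\mapsto\Big(\big(dh_i(v)-h_iu_i\big)_i,\ \sum_in_iu_i\Big).
\]
This map is surjective at every $z\ne0$ near the origin. Indeed, if no $h_i$ vanishes at $z$, surjectivity is equivalent to $dj(z)\ne0$, which holds by Step 1. Otherwise exactly one $h_i$ vanishes, and surjectivity follows from $dh_i(z)\ne0$ and $n_i\ne0$.

So the ideal $J$ of maximal minors contains a power of $\Fm$. For large $\ell$, the ideal $J$ does not change when $h$ is replaced by $h'$ on the right-hand side, by Nakayama's lemma. Moreover, $h_i-h_i'\in\Fm^2J^2$. Tougeron's theorem gives a solution with entries in $\Fm^2$. Then $z\mapsto z+v$ is a change of coordinates. The last equation of the system shows that it pulls $(f,t)$ back to $(u^4f',u^6t)$, where $u=\exp(u_0/6)$.
\qed

\subsection{Global models}

\begin{lemma}\label{globalise}
Given a germ $(t^k\prod h_i^{m_i},t)$ as in Lemma \ref{determinacy}, there is an integer $n$ with the following property. Let $g\in H^0(B,\lambda^{\otimes6})$ have a smooth zero divisor, let $C$ be a component of that divisor, and let $o\in C$. Suppose that $\lambda^{\otimes4}(-kC-nH)$ is globally generated for some very ample divisor $H$. Then there is a nonzero $f$ such that $(f,g)$ defines a model, and
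\begin{itemize}
\item[(i)] the germ at $o$ is the given one,
\item[(ii)] every other cuspidal germ on $C$ is $(t^ks^m,t)$, with $m\in\{0,1,m_1,\dots,m_r\}$,
\item[(iii)] every cuspidal germ outside $C$ is $(s^m,t)$ for some $m\geq 1$.
\end{itemize}
\end{lemma}

\textit{Proof.}
Take $\ell$ from Lemma \ref{determinacy}, and put $n=(\ell+1)(1+\sum m_i)$. Trivialise the line bundles near $o$, and choose coordinates $s,t$ at $o$ with $g=t$. Sections of $\CO((\ell+1)H)$ realise all $\ell$-jets at $o$, and those with vanishing $\ell$-jet have no common zero other than $o$. The same holds for the line bundle
\[
\lambda^{\otimes4}\Big(-kC-(\ell+1)\sum_i m_iH\Big).
\]
For $i\geq 1$, let $H_i$ be a general section of $\CO((\ell+1)H)$ with the same $\ell$-jet as $h_i$. Let $c$ be the canonical section of $\CO(C)$. Let $H_0$ be a general section of the displayed bundle with the same $\ell$-jet as the unit $(t/c)^k$. We put
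\[
f_1=c^k\prod_{i\ge1}H_i^{m_i},\qquad f=H_0f_1 .
\]
Near $o$, the unit $H_0(c/t)^k$ is congruent to $1$ modulo $\Fm^{\ell+1}$. We absorb an $m_1$-th root of it into $H_1$, and Lemma \ref{determinacy} gives (i). By Bertini's theorem, away from $o$ the sections $H_0,\dots,H_r$ have simple and pairwise distinct zeros on the curve $g=0$. At such a zero we take as $s$ a suitable unit multiple of $H_i$. This gives (ii) and (iii).

It remains to check that $X$ is smooth. A singular point of $X$ is a singular point of a fibre, so it satisfies $y=3x^2+f=0$. If $f=0$ at this point, then the fibre is cuspidal, and $X$ is smooth there because $dg\ne0$. If $f\ne0$, then $xf_1\ne0$ and the point does not lie over $o$. On this open set the equation $y^2=x^3+H_0f_1x+g$ has no base points as $H_0$ varies. So a general member is smooth there by Bertini's theorem.
\qed

\begin{prop}\label{vanishing}
For every model, $\sD(X)=0$.
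\end{prop}

\textit{Proof.}
\textit{Step 1.}
Let $B=\p^2$ and $\lambda=\CO(a)$ with $a>0$. In a general model all cuspidal germs are ordinary. Hence $\sD=0$ for all models over $(\p^2,\CO(a))$. Consider the model with $f=0$ and $g$ general. Its singular fibres all have the germ $(0,t)$, so \eqref{typeII} gives $-30a^2\,\delta(0,t)=0$. Thus $\delta(0,t)=0$. This proves the proposition for all models with $f=0$, over any base.

By Lemma \ref{finitesum}, it remains to show that $\varepsilon(t^kw,t)=0$ whenever $w$ is a non-unit prime to $t$.
\\

\textit{Step 2.}
Let $k=0$. We apply Lemma \ref{globalise} over $(\p^2,\CO(a))$, with $a$ large and $g$ general. By Step 1 and Lemma \ref{finitesum}, the values of $\varepsilon$ on the resulting model add up to zero.

First take $w=s^m$. Every cuspidal germ of the model is $(s^m,t)$ or ordinary, and the former occurs at least once. So $\varepsilon(s^m,t)=0$ for all $m\ge1$. Now take an arbitrary $w$. All terms of the sum vanish except the one at $o$, so $\varepsilon(w,t)=0$.
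\\

\textit{Step 3.}
Let $k\ge1$. Let $B$ be the Hirzebruch surface with a section $C$ of self-intersection $-6l$. Let $R$ be the class of a fibre of its ruling, and $C_\infty=C+6lR$. We take $\lambda=aC_\infty-lR$ with $a,l>0$. Then
\[
6\lambda=C+(6a-1)C_\infty,\qquad 4\lambda-kC=(4a-k)C_\infty+(6k-4)lR .
\]
The system $|C_\infty|$ is base point free and $C_\infty\cdot C=0$. So there is a section $g$ whose zero divisor is smooth and has $C$ as a component. The pair $(0,g)$ is a model. By Step 1, $\sD=0$ for all models over $(B,\lambda)$.

The divisor $H=C_\infty+R$ is very ample, and the hypothesis of Lemma \ref{globalise} holds for large $a$ and $l$. In the resulting model, the cuspidal germs outside $C$ have $\varepsilon=0$ by Step 2. So the values of $\varepsilon$ on $C$ add up to zero. We apply this first to $w=s$, then to $w=s^m$, and then to an arbitrary $w$. In each case every term of the sum either equals $\varepsilon(t^kw,t)$ or is already known to vanish. Hence $\varepsilon(t^kw,t)=0$.
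\qed

\subsection{Evaluation}

\begin{thm}\label{elliptic}
For every smooth Weierstrass threefold $\pi\colon X\to B$ over a smooth projective surface, the PT series of fibre classes is
\[
\sZ(X/B)=\prod_{m\ge1}(1-q^m)^{-\chi(B)-c_1(N)\cdot(c_1(T_B)+c_1(N))}
\prod_{\ell,m\ge1}(1-p^\ell q^m)^{-\ell\int_Xc_3(T_X\otimes\omega_X)} .
\]
\end{thm}

\textit{Proof.}
By \eqref{shape} and Proposition \ref{vanishing},
\[
\log\sZ(X/B)=\big(\chi(B)+\lambda\cdot(\lambda+K_B)\big)\,\alpha+\lambda^2\kappa ,
\]
where $\kappa$ does not depend on $X$. Since $c_1(N)=-\lambda$, the first term gives the first product. To find $\kappa$, take a general model over $(\p^2,\CO(3))$. It is a Calabi--Yau threefold with integral fibres, with $\lambda^2=9$ and $\chi(X)=-540$. For such a threefold, Toda's theorem \cite[Theorem 6.9]{To} states that
\[
\sZ(X/B)=\prod_{m\ge1}(1-q^m)^{-\chi(B)}\prod_{\ell,m\ge1}(1-p^\ell q^m)^{-\ell\chi(X)} .
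\]
Hence $\kappa=-60\log\prod_{\ell,m}(1-p^\ell q^m)^{-\ell}$. Since $\int_Xc_3(T_X\otimes\omega_X)=-60\lambda^2$ for every model, the second term gives the second product.
\qed

\begin{thebibliography}{CMOSY}

\bibitem[AC]{AC} N.~A'Campo, \emph{La fonction z\^eta d'une monodromie}, Comment. Math. Helv. \textbf{50} (1975).

\bibitem[Al]{Al} P.~Aluffi, \emph{Differential forms with logarithmic poles and Chern--Schwartz--MacPherson classes of singular varieties}, C. R. Acad. Sci. Paris \textbf{329} (1999).

\bibitem[Ar]{Ar} M.~Artin, \emph{Algebraic approximation of structures over complete local rings}, Publ. Math. IH\'ES \textbf{36} (1969).

\bibitem[Be]{Be} K.~Behrend, \emph{Donaldson--Thomas type invariants via microlocal geometry}, Ann. of Math. \textbf{170} (2009).

\bibitem[BF]{BF} K.~Behrend and B.~Fantechi, \emph{Symmetric obstruction theories and Hilbert schemes of points on threefolds}, Algebra Number Theory \textbf{2} (2008).

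\bibitem[CMOSY]{CMOSY} S.~Cappell, L.~Maxim, T.~Ohmoto, J.~Sch\"urmann and S.~Yokura, \emph{Characteristic classes of Hilbert schemes of points via symmetric products}, Geom. Topol. \textbf{17} (2013).

\bibitem[CO]{CO} E.~Carlsson and A.~Okounkov, \emph{Exts and vertex operators}, Duke Math. J. \textbf{161} (2012).

\bibitem[GJ]{GJ} A.~Gholampour and Y.~Jiang, \emph{Counting invariants for the ADE McKay quivers}, arXiv:0910.5551.

\bibitem[KS]{KS} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

\bibitem[LP]{LP} M.~Levine and R.~Pandharipande, \emph{Algebraic cobordism revisited}, Invent. Math. \textbf{176} (2009).

\bibitem[Li]{Li} J.~Li, \emph{Zero dimensional Donaldson--Thomas invariants of threefolds}, Geom. Topol. \textbf{10} (2006).

\bibitem[Mac]{Mac} R.~MacPherson, \emph{Chern classes for singular algebraic varieties}, Ann. of Math. \textbf{100} (1974).

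\bibitem[MNOP]{MNOP} D.~Maulik, N.~Nekrasov, A.~Okounkov and R.~Pandharipande, \emph{Gromov--Witten theory and Donaldson--Thomas theory, I and II}, Compos. Math. \textbf{142} (2006).

\bibitem[Mo]{Mo} S.~Mozgovoy, \emph{Motivic Donaldson--Thomas invariants and McKay correspondence}, arXiv:1107.6044.

\bibitem[OS]{OS} G.~Oberdieck and M.~Schimpf, \emph{Pandharipande--Thomas theory of elliptic threefolds, quasi-Jacobi forms and holomorphic anomaly equations}, arXiv:2308.09652.

\bibitem[OlS]{OlS} M.~Olsson and J.~Starr, \emph{Quot functors for Deligne--Mumford stacks}, Comm. Algebra \textbf{31} (2003).

\bibitem[PT]{PT} R.~Pandharipande and R.~P.~Thomas, \emph{Curve counting via stable pairs in the derived category}, Invent. Math. \textbf{178} (2009).

\bibitem[Pa]{Pa} J.~Pardon, \emph{Universally counting curves in Calabi--Yau threefolds}, arXiv:2308.02948.

\bibitem[Th]{Th} F.~Thimm, \emph{K-theoretic Donaldson--Thomas theory of $[\BC^2/\mu_r]\times\BC$ and factorization}, arXiv:2404.15820.

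\bibitem[To]{To} Y.~Toda, \emph{Stability conditions and curve counting invariants on Calabi--Yau 3-folds}, Kyoto J. Math. \textbf{52} (2012).

\bibitem[Tou]{Tou} J.-C.~Tougeron, \emph{Id\'eaux de fonctions diff\'erentiables}, Springer, 1972.

\bibitem[Yo]{Yo} B.~Young, with an appendix by J.~Bryan, \emph{Generating functions for colored 3D Young diagrams and the Donaldson--Thomas invariants of orbifolds}, Duke Math. J. \textbf{152} (2010).

\bibitem[Z1]{Z1} Z.~Zhou, \emph{Relative orbifold Donaldson--Thomas theory and the degeneration formula}, Algebr. Geom. \textbf{5} (2018).

\bibitem[Z2]{Z2} Z.~Zhou, \emph{Donaldson--Thomas theory of $[\BC^2/\BZ_{n+1}]\times\p^1$}, Selecta Math. \textbf{24} (2018).

\end{thebibliography}

\end{document}
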